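\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{center}
{\Large\bf A counting proof that Nebe's 72-dimensional\\[1mm]
lattice has minimum 8.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

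{\sc Abstract.}
{\small
The Hermitian tensor product $\Gamma$ of the Barnes lattice and the Leech
lattice with group $\SL_2(25)$ is shown to be extremal without any search
for short vectors. If $48t$ is the number of vectors of norm 6 in $\Gamma$,
then linear algebra with the Golay code gives $t\le 32760$, and counting
orbits shows that $54600$ divides $t$.
}

\section{Introduction.}

All lattices below are positive definite. The {\sf norm} of a vector $x$ is
$(x,x)$, and the {\sf minimum} of a lattice is the least norm of a non-zero
vector. An integral lattice is {\sf even} if all norms are even, and
{\sf unimodular} if its determinant is 1. An even unimodular lattice of
dimension $n$ has minimum at most $2\lfloor n/24\rfloor+2$ (\cite{MOS}),
and it is {\sf extremal} in case of equality.

Nebe \cite{Nebe} settled the existence question in dimension 72 by
constructing an extremal lattice $\Gamma$ from three copies of the Leech
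lattice $\Lambda$. It is easy to see that the minimum of $\Gamma$ is 6 or 8
(Griess \cite{Griess}). The difficulty is to exclude the vectors of norm 6,
and all earlier proofs known to me do this by computer. Two of them are in
\cite{Nebe}, which also reports a third one by Watkins. Coulangeon and Nebe
\cite{CN} show that vectors of norm 6 correspond to embeddings of the Barnes
lattice into $\Lambda$, and then search for these among the minimal vectors.
Nebe and Parker \cite{NP} use a test on the minimal vectors modulo
$2\Lambda$, which Harada \cite{Harada} has recently carried out in a short
Magma program.

The present proof replaces the search by an inequality and a congruence.
Its starting point is taken from these papers: a vector of norm 6 consists
of three minimal vectors of $\Lambda$ (\cite[Theorem 4.10]{Griess}), which
belong to one of 4095 orthogonal frames (\cite[Section 3]{Nebe}, \cite{NP}).
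This is reproved in Section \ref{six}, where the triples in one frame are
then identified with the odd elements of a subspace of the Golay cocode.
Section \ref{minimum} deduces that each frame has at most 8 triples, and
that their total number is divisible by $54600>8\cdot 4095$.

The Hermitian structure on $\Lambda$ that defines $\Gamma$ is taken, as in
\cite{Nebe} and \cite{CN}, from Hentschel's computer classification
\cite{Hentschel}. To find the minimum we use only the order of its
automorphism group, the fact that this group has a single involution, and
textbook properties of $\Lambda$. No Gram matrix of $\Lambda$ and no orbit
representatives are needed.

\section{The lattice $\Gamma$ and its automorphisms.}\label{construction}

Let $\alpha^2-\alpha+2=0$ and $\beta:=\overline{\alpha}=1-\alpha$, so that
$\alpha\beta=2$. A {\sf Hermitian structure} on $\Lambda$ is a
$\Z[\alpha]$-module structure with $(\alpha x,y)=(x,\beta y)$ for all
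$x,y\in\Lambda$. Its automorphism group $G$ consists of the isometries of
$\Lambda$ that commute with $\alpha$. Both $\alpha$ and $\beta$ double all
inner products, so $\alpha\Lambda$ and $\beta\Lambda$ have minimum 8 and
index $2^{12}$ in $\Lambda$. From $\alpha+\beta=1$, $\alpha\beta=2$ and
unimodularity we get $\alpha\Lambda\cap\beta\Lambda=2\Lambda$ and
\begin{equation}\label{dual}
x\in\alpha\Lambda\iff\beta x\in2\Lambda\iff(x,\alpha\Lambda)\subseteq2\Z .
\end{equation}
By \cite{Hentschel} there is, up to $\Z[\alpha]$-linear isometry, exactly
one Hermitian structure with $G\cong\SL_2(25)$. We fix this structure, which
is called $P_1$ in \cite{Nebe}. Then $|G|=2^4\cdot3\cdot5^2\cdot13$, and
$-1$ is the only involution in $G$.

The {\sf Barnes lattice} $P_b\le\Z[\alpha]^3$ has basis $(\beta,\beta,0)$,
$(0,\beta,\beta)$, $(\alpha,\alpha,\alpha)$ and Hermitian form
$h(a,b)=\frac12\sum a_k\overline{b_k}$. It has index 8 in $\Z[\alpha]^3$,
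and its automorphism group is the reflection group
$\{\pm1\}\times\PSL_2(7)$ of order $2\cdot168$.

\begin{definition}[\cite{Nebe}]
Let $\Gamma:=P_b\otimes_{\Z[\alpha]}\Lambda\le\Lambda^3$, with the inner
product $\frac12\sum_{k=1}^3(y_k,y_k')$.
\end{definition}

The generators $(\beta x,\beta x,0)$, $(0,\beta x,\beta x)$,
$(\alpha x,\alpha x,\alpha x)$ have even norms and integral inner products,
and the index of $\Gamma$ in $\Lambda^3$ is $2^{36}$. So $\Gamma$ is even
and unimodular. Moreover
\begin{equation}\label{Gamma}
\Gamma=\{(y_1,y_2,y_3)\in\Lambda^3\mid
y_1\equiv y_2\equiv y_3 \bmod\beta\Lambda,\ \
y_1+y_2+y_3\in\alpha\Lambda\},
\end{equation}
because the right hand side contains the generators and has the same index.

\begin{theorem}[Nebe]\label{main}
The $72$-dimensional even unimodular lattice $\Gamma$ has minimum $8$, and
$(\PSL_2(7)\times\SL_2(25)):2$ is a subgroup of $\Aut(\Gamma)$.
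\end{theorem}

The subgroup is obtained in Section \ref{group}. The determination of the
minimum in Sections \ref{six} and \ref{minimum} uses only the obvious action
of
$$H:=\PSL_2(7)\times G$$
on the tensor product. This action is faithful, since $\PSL_2(7)$ contains
no scalar except 1.

\subsection{Standard facts on the Golay code and the Leech lattice.}

For the following see \cite[Chapters 4, 10 and 11]{CS}. Identify the subsets
of $\Omega:=\{1,\ldots,24\}$ with the vectors of $\F_2^{24}$. The Golay code
$\cC\le\F_2^{24}$ is self-dual of minimum weight 8. Its words of weight 8
are the {\sf octads}, and two distinct octads share at most 4 points. Every
coset of $\cC$ of odd weight contains exactly one set of size 1 or 3. The
group $M_{24}=\Aut(\cC)$ consists of even permutations, and its non-trivial
elements fix at most 8 points.

The lattice $\Lambda$ has $196560=48\cdot4095$ minimal vectors, of norm 4.
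Congruence modulo $2\Lambda$ divides the vectors of norm 8 into $8292375$
{\sf crosses}, each consisting of 24 mutually orthogonal pairs
$\pm e_1,\ldots,\pm e_{24}$. Every cross can be numbered and signed so that
the following hold.
\begin{itemize}
\item[(L1)] $\frac14\sum_{i\in C}e_i\in\Lambda$ for all $C\in\cC$.
\item[(L2)] The coordinates $(x,e_i)$ of a minimal vector
$x=\frac18\sum(x,e_i)e_i$ have shape $(\pm4^2,0^{22})$, or
$(\pm3,\pm1^{23})$, or $(\pm2^8,0^{16})$ with an octad as support.
\item[(L3)] The stabiliser of the cross in $\Aut(\Lambda)$ is
$2^{12}:M_{24}$, where $2^{12}$ is the group of sign changes on the words
of $\cC$.
\end{itemize}

\subsection{The Galois involution.}\label{group}

Letting $\alpha$ act as $\beta$ gives a second Hermitian structure on
$\Lambda$ with group $G$. By uniqueness $\Lambda$ has an antilinear
isometry, so the linear and antilinear isometries form a group of order
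$2|G|$. Suppose that $-1$ is its only involution. Then a Sylow 2-subgroup is
cyclic or generalised quaternion of order 32, and contains an element $g$
with $g^8=-1$. The number of crosses is odd, so $g$ stabilises one of them.
As $g^8=-1$, it permutes the 24 pairs in three cycles of length 8. This
permutation is odd, contrary to (L3). Hence $\Lambda$ has an antilinear
isometry $\tau$ of order 2.

The vectors $(\alpha,1,1)$, $(2,0,0)$, $(\beta,-\beta,0)$ form a basis of
$P_b$ with Gram matrix
$$\begin{pmatrix}2&\alpha&-1\\ \beta&2&\alpha\\ -1&\beta&2\end{pmatrix}.$$
Reversing their order conjugates this matrix, and so defines an antilinear
isometry $\sigma$ of $P_b$ of order 2. Now $\sigma\otimes\tau$ is an
involution in $\Aut(\Gamma)$. It normalises $H$ and, being antilinear, does
not lie in $H$. This gives the subgroup $H:2$ of Theorem \ref{main}.

\section{Frames and the vectors of norm 6.}\label{six}

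\begin{lemma}\label{frames}
The minimal vectors in any non-zero class $w\in\Lambda/\beta\Lambda$ form
$24$ mutually orthogonal pairs $\pm v_1,\ldots,\pm v_{24}$, the {\sf frame}
of $w$.
\end{lemma}

\bew
If $v\ne\pm v'$ are minimal vectors in $w$, then both
$v\pm v'\in\beta\Lambda$ have norm at least 8, so $(v,v')=0$. Thus each of
the 4095 non-zero classes contains at most 48 minimal vectors. The zero
class contains none, and there are $48\cdot4095$ in all.
\eb

Fix $w\neq0$. The vectors $e_i:=\alpha v_i$ have norm 8 and are congruent
modulo $2\Lambda$, so the $\pm e_i$ form a cross. Number and sign the $v_i$
so that (L1)--(L3) hold, and put
$$a_{ij}:=\tfrac12(e_i,v_j),\qquad O_i:=\{j\in\Omega\mid a_{ij}\ne0\}.$$
Since $(\alpha v_i,v_j)+(v_i,\alpha v_j)=(v_i,v_j)$, we have
\begin{equation}\label{skew}
a_{ii}=1\quad\mbox{and}\quad a_{ji}=-a_{ij}\ \mbox{ for } i\ne j.
\end{equation}
In particular $i\in O_i$, and $j\in O_i$ if and only if $i\in O_j$. The
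minimal vector $v_i$ has coordinates $2a_{ji}$, one of which is 2. So (L2)
shows that $O_i$ is an octad and
\begin{equation}\label{expand}
e_i=\tfrac12\sum_{j\in O_i}a_{ij}v_j\quad\mbox{with }a_{ij}=\pm1
\mbox{ for } j\in O_i.
\end{equation}

\begin{definition}
For $I\subseteq\Omega$ put $v_I:=\sum_{i\in I}v_i$. The {\sf relation code}
of $w$ is the linear code
$$\cR:=\{I\subseteq\Omega\mid v_I\in\alpha\Lambda\}\le\F_2^{24}.$$
Its words of weight $3$ are called {\sf triples}. Let $n(w)$ be their
number, and let $t:=\sum_{w\ne0}n(w)$.
\end{definition}

\begin{lemma}\label{short}
The lattice $\Gamma$ has minimum at least $6$ and contains exactly $48t$
vectors of norm $6$.
\end{lemma}

\bew
Let $0\ne(y_1,y_2,y_3)\in\Gamma$ with $\sum(y_k,y_k)\le12$. By
\eqref{Gamma} the $y_k$ lie in one class $w$ modulo $\beta\Lambda$. If
$w=0$, then only one of them is non-zero. It then lies in
$\alpha\Lambda\cap\beta\Lambda=2\Lambda$, which is impossible as $2\Lambda$
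has minimum 16. So $w\ne0$ and all three $y_k$ are minimal. No two of them
agree up to sign, since the third would lie in $\alpha\Lambda$. They
therefore define a triple of $w$. Conversely each triple gives
$3!\cdot2^3=48$ vectors of norm 6.
\eb

\begin{lemma}\label{code}
\begin{itemize}
\item[(a)] The code $\cR$ contains $\cC$ and has no words of weight $1$ or
$2$. If $n(w)=0$, all its words have even weight. Otherwise
$|\cR/\cC|=2n(w)$, and $\cR$ is spanned by $\cC$ and the triples.
\item[(b)] A triple $T$ meets every $O_j$ in exactly one point.
Equivalently, the three octads $O_i$ with $i\in T$ partition $\Omega$.
\end{itemize}
\end{lemma}

\bew
(a) Applying $\beta$ to the vector in (L1) gives $\frac12v_C\in\Lambda$, so
$\cC\le\cR$. The vector $v_i$ is too short to lie in $\alpha\Lambda$, and
for $i\neq j$ the vector $v_i+v_j\in\beta\Lambda$ is too short to lie in
$2\Lambda$. So there are no words of weight 1 or 2, and every odd coset of
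$\cC$ in $\cR$ contains exactly one triple. If there are odd cosets, they
make up half of $\cR/\cC$ and generate it.

(b) By \eqref{dual} we have
$v_T\equiv\alpha v_T=\sum_{i\in T}e_i\equiv e_j \bmod 2\Lambda$. So the norm
of $v_T-e_j$, which is $20-4\sum_{i\in T}a_{ji}$, is divisible by 8. Hence
all 24 numbers $|T\cap O_j|$ are odd. Their sum is $\sum_{i\in T}|O_i|=24$,
so they are all 1.
\eb

\section{A proof that the minimum of $\Gamma$ is 8.}\label{minimum}

\subsection{At most 8 triples in a frame.}

Keep $w$ fixed, and call two distinct points $i,l\in\Omega$ {\sf twins} if
$O_i=O_l$.

\begin{lemma}\label{twin}
If $I\in\cR$ and $\emptyset\ne I\subsetneq O_i$, then $i$ has a twin $l$
such that $I$ contains exactly one of $i$ and $l$.
\end{lemma}

\bew
Both $I$ and $O_i\setminus I$ lie in $\cR$, so we may assume that $i\in I$.
By Lemma \ref{code} neither set has size 1, 2 or 3. Thus $|I|=4$ and
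$v_I\in\alpha\Lambda\cap\beta\Lambda=2\Lambda$. Therefore
$$y:=\tfrac12\sum_{j\in I}a_{ij}v_j$$
is a minimal vector of $\Lambda$ with $(y,e_i)=4$. By (L2) we have
$2y=e_i+\epsilon e_l$ for some $l\ne i$ and $\epsilon=\pm1$. So
$\epsilon e_l=2y-e_i$ arises from \eqref{expand} by changing the signs
outside $I$, which shows that $O_l=O_i$ and $\epsilon a_{li}=a_{ii}=1$. If
$l$ were in $I$, then also $a_{il}=\epsilon a_{ll}=\epsilon=a_{li}$,
contrary to \eqref{skew}.
\eb

\begin{proposition}\label{bound}
We have $n(w)\le8$ for all $w\ne0$, and hence $t\le32760$.
\end{proposition}

\bew
Suppose that $n(w)>8$. Then $\dim\cR\ge17$ by Lemma \ref{code}(a). Let $B$
be the symmetric bilinear form on $\F_2^{24}$ whose Gram matrix has the rows
$\Omega\setminus O_i$. These rows lie in $\cC=\cC^\perp$ and meet every
triple in two points. So $\cR$ is contained in the radical $N$ of $B$.

{\sf Every point has a twin.}
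The hyperplane $(\Omega\setminus O_i)^\perp$ contains both $\cR$ and the
8-dimensional space of subsets of $O_i$. These two spaces therefore meet in
dimension at least $17+8-23=2$, and Lemma \ref{twin} applies.

{\sf Every point has only one twin.}
Write $[i]:=\{l\mid O_l=O_i\}\subseteq O_i$. Since the relation $j\in O_i$
is symmetric, each $O_i$ is a union of such classes. If $O_i=[i]$, then by
\eqref{expand} the $v_j$ with $j\in O_i$ span the same real space $U$ as the
$e_j=\alpha v_j$ with $j\in O_i$. So $U$ and $U^\perp$ are invariant under
$\Z[\alpha]$. The sign change on the octad $O_i$ in (L3) acts as $-1$ on $U$
and as $1$ on $U^\perp$. It is thus an involution in $G$ other than $-1$,
which is impossible. So there is some $j\in O_i\setminus[i]$. The distinct
octads $O_i$ and $O_j$ both contain $[i]\cup[j]$ and share at most 4 points.
As $|[j]|\ge2$, this gives $|[i]|=2$.

{\sf The contradiction.}
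Now $\Omega$ consists of twelve twin pairs, and every $O_i$ consists of four
of them. All twin pairs lie in $N$. By Lemma \ref{twin}, the only unions of
twin pairs in $O_1$ that lie in $\cR$ are $\emptyset$ and $O_1$. Hence
$\dim N\ge17+3$, and $V:=\F_2^{24}/N$ has at most 16 elements. Two points of
$\Omega$ have the same image in $V$ exactly when they are twins. So their
images form a spanning set $X$ of size 12, and $|V|=16$. For $x\in X$ the
linear form $B(x,\cdot)$ takes the value 1 on exactly eight elements of $X$.
It takes this value only eight times on all of $V$, so it vanishes on
$V\setminus X$. The four elements of $V\setminus X$ are therefore orthogonal
to all of $V$. But $B$ is non-degenerate on $V$.
\eb

\subsection{Divisibility of the number of triples.}

\begin{proposition}\label{orbits}
The number $t$ is divisible by $2^3\cdot5^2\cdot7\cdot13=18200$.
\end{proposition}

\bew
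Let $y=(y_1,y_2,y_3)\in\Gamma$ have norm 6, with class $w$ and triple $T$.
By Lemma \ref{code}(b) we have $a_{ij}=0$ for distinct $i,j\in T$. So the
spaces $\Q[\alpha]y_k$ are mutually orthogonal, and $y_1,y_2,y_3$ are
linearly independent over $\Q[\alpha]$ (compare \cite{CN}). Suppose that
$y$ is fixed by an element $(c,g)\in H$ of prime order $p\ne3$.

If $p=2$ or $p=7$, then $g=\pm1$. By linear independence the $3\times3$
matrix $c$ is the same scalar. As $-1\notin\PSL_2(7)$, we get $(c,g)=1$, a
contradiction.

If $p=5$ or $p=13$, then $c=1$ and $g$ fixes each $y_k$. So $g$ stabilises
the frame of $w$ and its cross, and induces an element of order $p$ in
$M_{24}$. For each $i\in T$ this element fixes $i$ and permutes the other
seven points of $O_i$, so it fixes at least two of those. The three octads
are disjoint, which gives at least 9 fixed points. This is impossible in
$M_{24}$.

The stabiliser of $y$ in $H$ is thus a 3-group. Since
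$|H|=2^7\cdot3^2\cdot5^2\cdot7\cdot13$, every orbit on the $48t$ vectors of
norm 6 has length divisible by $2^7\cdot5^2\cdot7\cdot13$.
\eb

The missing factor 3 comes from a symmetry between different frames.

\begin{proposition}\label{three}
The number $t$ is divisible by $3$.
\end{proposition}

\bew
For $w\ne0$ with frame $\pm v_1,\ldots,\pm v_{24}$ consider the linear map
$$\gamma_w:\Lambda/\beta\Lambda\to\F_2^{24},\qquad
x+\beta\Lambda\mapsto\big((v_i,\alpha x)\bmod2\big)_{i\in\Omega}.$$
By \eqref{dual} its image is $\cR^\perp$, so its kernel has order
$|\cR/\cC|$. Put
$$s(w,u):=\begin{cases}
\phantom{-}1&\mbox{if }\gamma_w(u)=(0,\ldots,0),\\
-1&\mbox{if }\gamma_w(u)=(1,\ldots,1),\\
\phantom{-}0&\mbox{otherwise.}\end{cases}$$
If $n(w)=0$, then $(1,\ldots,1)\in\cR^\perp$ by Lemma \ref{code}(a), so the
values $1$ and $-1$ occur equally often as $u$ varies. If $n(w)>0$, then
$-1$ does not occur and $1$ occurs $2n(w)$ times. In both cases
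\begin{equation}\label{sum}
2n(w)=\sum_{u\in\Lambda/\beta\Lambda}s(w,u).
\end{equation}
As $(v_i,\alpha v_1)=2a_{1i}$ is even, $\gamma_w(w)=0$. Hence
$s(w,u+w)=s(w,u)$ and $s(w,0)=s(w,w)=1$.

We claim that $s(w,u)=s(u,w)$ for non-zero $u$ and $w$. It is enough to show
that $\gamma_w(u)=(\delta,\ldots,\delta)$ implies
$\gamma_u(w)=(\delta,\ldots,\delta)$. Let $v$ be any vector in the frame of
$u$. Then
$$(v_i,v)=(v_i,\alpha v)+(\alpha v_i,v)\equiv\delta+(\alpha v_1,v)\pmod2,$$
so the 24 integers $(v_i,v)$ have the same parity. Their squares add up to
$4(v,v)=16$, so they cannot all be odd. Thus
$(v,\alpha v_1)\equiv\delta\pmod 2$, which proves the claim.

The substitutions $(w,u)\mapsto(u,w)$ and $(w,u)\mapsto(w,u+w)$ generate
$\GL_2(\F_2)$. So $s$ is constant on the six ordered bases of any
2-dimensional subspace of $\Lambda/\beta\Lambda$. Summing \eqref{sum} over
all $w\ne0$ gives $2t\equiv2\cdot4095\equiv0\pmod6$.
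\eb

\medskip
\noindent\underline{Proof of Theorem \ref{main}.}\
By Propositions \ref{orbits} and \ref{three} the number $t$ is a multiple of
$54600$, and by Proposition \ref{bound} it is at most $32760$. So $t=0$, and
Lemma \ref{short} shows that the even lattice $\Gamma$ has minimum at least
8. For a minimal vector $v\in\Lambda$ the vector $(2v,0,0)\in\Gamma$ has
norm 8. The subgroup of $\Aut(\Gamma)$ was constructed in Section
\ref{group}.
\eb

\begin{rem}
Proposition \ref{three} holds for every Hermitian structure on $\Lambda$,
and Proposition \ref{bound} holds whenever $-1$ is the only involution in
$G$. For the other eight structures the computed numbers in
\cite[Table 1]{Nebe} give
$$t=840,\ 2184,\ 4200,\ 4200,\ 7392,\ 12768,\ 21000,\ 50400,$$
which are indeed multiples of $3$. The last value, for $G=2.J_2.2$, shows
that the condition on involutions cannot be dropped.
\end{rem}

\end{document}
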